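\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\Ep}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Optimal confidence bands in functional linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study confidence bands for the slope function in functional linear regression that are centered at the principal component analysis (PCA) estimator. Imaizumi and Kato gave a band that covers the slope function on most of its domain. We show that it remains valid at the minimax optimal width, with no spacing condition on the eigenvalues and over the whole range of smoothness. We also determine how far such bands can adapt to unknown smoothness. We then construct a band that covers the slope function at \emph{every} point with asymptotically exact probability. Throughout the range considered by Imaizumi and Kato, and well beyond it, its mean width is optimal up to a logarithmic factor. The only additional hypothesis is a moment bound on a H\"older norm of the predictor, of arbitrarily small order; nothing is assumed about the eigenfunctions. Continuity of the predictor is shown not to suffice, and for a given H\"older exponent we find the exact smoothness threshold for the existence of shrinking simultaneous bands.
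\end{abstract}

\maketitle

\section{Introduction}

When the predictor in a regression problem is a curve, its effect on a scalar response is commonly described by the functional linear model
\begin{equation}
Y=a+\int_I b(t)[X(t)-\Ep\{X(t)\}]\,dt+\varepsilon. \label{eq: model}
\end{equation}
Here $I=[0,1]$, $X$ is a square integrable random element of $L^2(I)$, and $\varepsilon$ is independent of $X$ with mean zero and unknown variance $\sigma^2$. The standard estimator of the slope function $b$ regresses $Y$ on the leading empirical principal components of $X$. This paper asks which confidence bands can be built around that estimator, and how narrow they can be.

For a band $\mC=\{\mC(t)=[\ell(t),u(t)]:t\in I\}$, we consider two requirements. The first is \emph{simultaneous coverage},
\begin{equation}
\Pr\{b(t)\in\mC(t)\text{ for all }t\in I\}\ge1-\tau. \label{eq: simultaneous}
\end{equation}
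The second, which originates in \cite{CLM14}, is \emph{relaxed coverage},
\begin{equation}
\Pr\{\lambda(\{t\in I:b(t)\notin\mC(t)\})\le\tau_2\}\ge1-\tau_1, \label{eq: relaxed}
\end{equation}
where $\lambda$ is Lebesgue measure. Suppose that the covariance operator of $X$ has eigenvalues of order $j^{-\alpha}$, and that the coefficients of $b$ in its eigenbasis are $O(j^{-\beta})$. Three rates will appear:
\[
r_n(\beta)=n^{-\frac{\beta-1/2}{\alpha+2\beta}},\qquad s_n=n^{-\frac{\beta-1}{\alpha+2\beta-1}},\qquad \bar s_n=(n/\log n)^{-\frac{\beta-1}{\alpha+2\beta-1}}.
\]
The first is the minimax rate of estimation in $L^2$ \citep{HH07}. It is smaller than $s_n$ by a power of $n$.

Our starting point is the work of \cite{IK19}. For well separated eigenvalues and $\beta>\alpha/2+3/2$, they obtained a band that satisfies (\ref{eq: relaxed}) asymptotically, with width of larger order than $s_n$. They left (\ref{eq: simultaneous}) open, and identified two obstacles. The random bias of the estimator has to be controlled uniformly in $t$, and conditions on the eigenfunctions that would give such control restrict the distribution of $X$.

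We first settle the problem of relaxed coverage. For all $\alpha>1$ and $\beta>1/2$, and with arbitrary ties among the eigenvalues, the band of \cite{IK19} is valid at width of order $r_n(\beta)$ (Theorem \ref{thm: relaxed}). No valid band has width of smaller order. We also find the optimal width when only a lower bound on $\beta$ is known (Theorems \ref{thm: adaptive} and \ref{thm: lower}).

We then turn to simultaneous coverage. Suppose that the $\gamma$-H\"older norm of $X-\Ep(X)$ has a bounded fourth moment. We construct a band with asymptotically exact coverage and vanishing mean width whenever
\[
\beta>\beta_\gamma:=\frac12+\frac{\alpha}{2(1+2\gamma)}
\]
(Theorem \ref{thm: simultaneous}). For $\beta\le\beta_\gamma$, every valid band is infinitely wide with positive probability. The same is true for every $\beta$ if $X$ is only assumed continuous (Theorem \ref{thm: impossible}). The mean width of our band is within a logarithmic factor of the lower bound $s_n$ for all $\beta>(\alpha+1)/2$, however small $\gamma$ is. If the eigenfunctions are bounded on average, this extends to all $\beta>1$, and the optimal maximum width is exactly of order $\bar s_n$ (Theorems \ref{thm: sup} and \ref{thm: lower}). The main idea is to bound the bias at each $t$ by an observable weight that involves the \emph{discarded} empirical components, and to make the width of the band proportional to that weight.

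Several other constructions of bands are available. \cite{MS05} use a deterministic basis and cover a truncation of $b$, and \cite{Ba20} gives conservative bands for Tikhonov regularization. \cite{DT24} obtain asymptotically exact bands for a penalized estimator in a reproducing kernel Hilbert space. They assume exponential moments and sup-norm bounds on a system that diagonalizes both the covariance and the penalty. \cite{CZ22} obtain asymptotically exact bands for a roughness penalized series estimator. They allow dependent data, which we do not, and they allow estimated principal components, which they handle by perturbation bounds involving eigenvalue spacings. Sup-norm rates for individual principal components are given by \cite{HW26}, and adaptive point estimation of $b$ is studied by \cite{CJ12}. We are not aware of an earlier band for the PCA estimator with a matching lower bound on its width, or of an earlier existence threshold.

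Some of our tools are borrowed. Comparing regularized covariance operators is a standard way to obtain $L^2$ bounds for spectral methods without spacing conditions; see \cite{CD07}, \cite{BM18}, \cite{HW23} and, for functional regression, \cite{GSS24}. Lemma \ref{lem: basic} is of this kind. Condition (\ref{eq: nu}) below is akin to the embedding condition of \cite{FS20}. Calibration of a band by Gaussian approximation and anti-concentration follows \cite{CCK14,CCK16}. Section \ref{sec: cut-off} uses the risk estimation approach of \cite{JL03}, \cite{CL06} and \cite{RV06}.

Section \ref{sec: methodology} defines the bands, and Section \ref{sec: theory} states their properties. Section \ref{sec: cut-off} treats data-driven cut-off levels. Section \ref{sec: lower} contains the lower bounds, and Section \ref{sec: conclusion} concludes. The proofs are in the Appendix.

\subsection{Notation}
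We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(I)$, and $\|\cdot\|_\infty$ for the sup-norm. Let $\|f\|_\gamma=\|f\|_\infty+\sup_{s\ne t}|f(s)-f(t)|/|s-t|^\gamma$. The Euclidean, operator and Hilbert--Schmidt norms are $|\cdot|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_{\rm HS}$. The mean width of a band is $\int_I(u-\ell)$, and its maximum width is $\sup_I(u-\ell)$. A sequence of bands is \emph{honest} over a class of distributions if the infimum of its coverage probability over the class has limit inferior at least the nominal level. The symbols $O_\Pr$ and $o_\Pr$ are uniform over the class under consideration. Constants denoted by $C$ or hidden in $\lesssim$ depend only on the parameters of the class.

\section{Methodology}\label{sec: methodology}

\subsection{Functional principal component analysis}
Let $K$ be the covariance operator of $X$, assumed injective. Let $\kappa_1\ge\kappa_2\ge\dots>0$ be its eigenvalues and $\{\phi_j\}$ an orthonormal eigenbasis. Put $\xi_j=\langle X-\Ep(X),\phi_j\rangle$ and $b_j=\langle b,\phi_j\rangle$.

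Given independent copies $(Y_i,X_i)$, $1\le i\le n$, of $(Y,X)$, let $X_i^c=X_i-\overline X$ and $\hat K=n^{-1}\sum_iX_i^c\otimes X_i^c$. Denote the ordered eigenpairs of $\hat K$ by $(\hat\kappa_j,\hat\phi_j)$, and put $\hat\xi_{i,j}=\langle X_i^c,\hat\phi_j\rangle$. For a cut-off level $m=m_n$, define
\[
\hat b=\sum_{j\le m}\hat b_j\hat\phi_j,\qquad \hat b_j=\frac1{n\hat\kappa_j}\sum_{i=1}^n\hat\xi_{i,j}Y_i,\qquad \hat\sigma^2=\frac1n\sum_{i=1}^n\big(Y_i-\overline Y-\langle X_i^c,\hat b\rangle\big)^2 .
\]
If $\hat\kappa_m=0$, these quantities and the bands below may be defined arbitrarily.

\subsection{Construction of confidence bands}
Let $N=(N_1,\dots,N_m)^T$ be a standard normal vector independent of the data. Let $\hat c$ be the conditional $(1-\tau_1)$-quantile of $(\sum_{j\le m}N_j^2/\hat\kappa_j)^{1/2}$ given the data. The band of \cite{IK19} is
\[
\hat\mC_{\rm R}(t)=\big[\hat b(t)\pm\hat\sigma\hat c/\sqrt{n\tau_2}\big].
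\]

For simultaneous coverage we use the weight $\hat w>0$ given by
\begin{equation}
\hat w^2(t)=m+\sum_{j\le m}\hat\phi_j^2(t)+\sum_{j>m}\frac{\hat\kappa_j}{\hat\kappa_m}\hat\phi_j^2(t). \label{eq: weight}
\end{equation}
The eigenfunctions with $\hat\kappa_j>0$ are linear combinations of the $X_i^c$, so $\hat w$ is continuous if the $X_i^c$ are. Let $\hat q$ be the conditional $(1-\tau)$-quantile of
\[
\sup_{t\in I}\frac{1}{\hat w(t)}\Big|\sum_{j\le m}\sqrt{\hat\kappa_m/\hat\kappa_j}\,N_j\hat\phi_j(t)\Big|
\]
given the data. It can be obtained by simulation. The new band is
\[
\hat\mC_{\rm S}(t)=\big[\hat b(t)\pm\hat\sigma\hat q\,\hat w(t)/\sqrt{n\hat\kappa_m}\big].
\]
Its only tuning parameter is $m$.

\subsection{Comparison with the results of \cite{IK19}}\label{subsec: comparison}
For Gaussian errors, \cite{IK19} prove that $\hat\mC_{\rm R}$ satisfies (\ref{eq: relaxed}) asymptotically. Their hypotheses amount to Assumption \ref{as: 1} below together with
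\[
\kappa_j-\kappa_{j+1}\gtrsim j^{-\alpha-1},\qquad \beta>\frac{\alpha+3}2,\qquad \frac{m^{2\alpha+2}}n\to0,\qquad \frac{m^{\alpha+2\beta-1}}n\to\infty .
\]
For non-Gaussian errors they add conditions that link $\beta$ and $m$ to higher moments of the $\xi_j$. They calibrate an $L^2$ confidence ball and convert it to a band by Markov's inequality. This forces the bias to be negligible relative to the fluctuations of $\|\hat b-b\|^2$. We instead study the uncovered set directly. For an approximately Gaussian process, Markov's inequality loses a factor of at least two, and this leaves room for a bias of the same order as the noise.

\section{Theoretical guarantees}\label{sec: theory}

\subsection{Case with relaxed coverage}
Fix $\alpha>1$, $\beta>1/2$ and $C_1\ge10$.

\begin{assumption}\label{as: 1}
For some choice of eigenbasis and all $j\ge1$, (i) $\Ep(\xi_j^4)\le C_1\kappa_j^2$; (ii) $C_1^{-1}j^{-\alpha}\le\kappa_j\le C_1j^{-\alpha}$; (iii) $|b_j|\le C_1j^{-\beta}$. In addition, (iv) $\sigma^2\ge C_1^{-1}$ and $\Ep(\varepsilon^4)\le C_1$.
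\end{assumption}

Let $\mF(\beta)$ be the class of distributions of $(Y,X)$ that satisfy (\ref{eq: model}) and Assumption \ref{as: 1}. The restrictions $\alpha>1$ and $\beta>1/2$ only ensure that $\sum_j\kappa_j$ and $\sum_jb_j^2$ converge.

\begin{theorem}\label{thm: relaxed}
There is a constant $L=L(\alpha,\beta,C_1)$ such that, if $m\ge Ln^{1/(\alpha+2\beta)}$ and $m^2/n\to0$, then for all $\tau_1,\tau_2\in(0,1)$,
\[
\inf_{F\in\mF(\beta)}\Pr_F\big\{\lambda(\{t:b(t)\notin\hat\mC_{\rm R}(t)\})\le\tau_2\big\}\to1 .
\]
The width of $\hat\mC_{\rm R}$ is $O_\Pr(\sqrt{m^{\alpha+1}/n})$. In particular, $m=\lceil Ln^{1/(\alpha+2\beta)}\rceil$ gives width $O_\Pr(r_n(\beta))$.
\end{theorem}

The last choice of $m$ is always admissible, because $\alpha+2\beta>2$. Theorem \ref{thm: relaxed} contains both results described in Section \ref{subsec: comparison}.

\subsection{Case with simultaneous coverage}
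Fix $\gamma\in(0,1]$ with $\gamma<(\alpha-1)/2$.

\begin{assumption}\label{as: 2}
$\Ep\{\|X-\Ep(X)\|_\gamma^4\}\le C_2$.
\end{assumption}

Let $\mH(\beta)$ consist of the members of $\mF(\beta)$ that satisfy Assumption \ref{as: 2} and have a continuous slope function. Put $\nu_\gamma=\alpha/(1+2\gamma)$, so that $\beta_\gamma=(1+\nu_\gamma)/2$. For $1\le\nu\le\nu_\gamma$, let $\mH_\nu(\beta)$ be the subclass of $\mH(\beta)$ on which
\begin{equation}
\sup_{t\in I}\sum_{j\le J}\phi_j^2(t)\le C_3J^\nu\quad\text{for all }J\ge1. \label{eq: nu}
\end{equation}
We take $C_2$ large enough in terms of $(\alpha,\gamma)$, and then $C_3\ge2$ large enough in terms of $(C_1,C_2)$.

By Lemma \ref{lem: nu} in the Appendix, (\ref{eq: nu}) is automatic for $\nu=\nu_\gamma$, so that $\mH_{\nu_\gamma}(\beta)=\mH(\beta)$. Uniformly bounded eigenfunctions give $\nu=1$. If $\beta>(1+\nu)/2$, then $\sum_jb_j\phi_j$ converges uniformly, so continuity of $b$ is no restriction.

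\begin{theorem}\label{thm: simultaneous}
Let $1\le\nu\le\nu_\gamma$ and $\beta>(1+\nu)/2$. Put $\bar\nu=1$ if $\beta>(\alpha+1)/2$, and $\bar\nu=\nu$ otherwise. Suppose that, for some $\epsilon>0$,
\begin{equation}
m\le n^{1/2-\epsilon}\quad\text{and}\quad \frac{m^{\alpha+2\beta-\bar\nu}}{n\log^2n}\to\infty . \label{eq: m}
\end{equation}
Then for every $\tau\in(0,1)$,
\[
\sup_{F\in\mH_\nu(\beta)}\big|\Pr_F\{b(t)\in\hat\mC_{\rm S}(t)\text{ for all }t\in I\}-(1-\tau)\big|\to0 .
\]
The mean width of $\hat\mC_{\rm S}$ is $O_\Pr(\sqrt{m^{\alpha+1}(\log n)/n})$.
\end{theorem}

Since $\alpha+2\beta-\bar\nu>\alpha+1>2$, the choice $m=\lceil(n\log^3n)^{1/(\alpha+2\beta-\bar\nu)}\rceil$ always satisfies (\ref{eq: m}) for large $n$, and it makes the mean width vanish. When $\bar\nu=1$, it gives mean width $O_\Pr(s_n\log^2n)$. In particular, this width is attained over all of $\mH(\beta)$ when $\beta>(\alpha+1)/2$.

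When $\nu=1$, a conservative band of constant width attains the sharp logarithmic factor.

\begin{theorem}\label{thm: sup}
Let $\beta>1$ and $m=\lceil(n/\log n)^{1/(\alpha+2\beta-1)}\rceil$. There is a constant $L$, depending only on the parameters of $\mH_1(\beta)$, such that
\[
\inf_{F\in\mH_1(\beta)}\Pr_F(\|\hat b-b\|_\infty\le L\bar s_n)\to1 .
\]
\end{theorem}

\section{Choice of cut-off levels}\label{sec: cut-off}

The optimal cut-off level in Theorem \ref{thm: relaxed} depends on $\beta$. Suppose that we know only that $\beta\ge\beta_0$, where $\beta_0>1/2$. For a constant $c\in(0,1]$, put
\[
d=\max\{\alpha+2\beta_0-1/2,\,2\},\qquad M=\lceil cn^{1/d}\rceil,\qquad \rho_n=n^{-(\beta_0-1/2)/d}.
\]
Compute $\hat\sigma$ with cut-off level $M$. Let $\hat m$ minimize
\[
\hat R(m)=\frac{\hat\sigma^2}n\sum_{j\le m}\frac1{\hat\kappa_j}+\sum_{m<j\le M}\Big(\hat b_j^2-\frac{\hat\sigma^2}{n\hat\kappa_j}\Big)
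\]
over the powers of two not exceeding $M$. Write $\hat b(\cdot\,;m)$ for the estimator with cut-off level $m$. For a constant $A>0$, define
\[
\hat\mC_{\rm A}(t)=\Big[\hat b(t;\hat m)\pm\tau_2^{-1/2}\big(2\max\{\hat R(\hat m),0\}+A\rho_n^2\big)^{1/2}\Big].
\]

\begin{theorem}\label{thm: adaptive}
For every $\epsilon>0$ there are $c$ and $A$, depending only on $(\alpha,\beta_0,C_1,\epsilon)$, with the following property. For every $\beta\ge\beta_0$ and $\tau_2\in(0,1)$ there is a constant $L$ such that, for all large $n$ and all $F\in\mF(\beta)$, with probability at least $1-\epsilon$,
\[
\lambda(\{t:b(t)\notin\hat\mC_{\rm A}(t)\})\le\tau_2
\]
and the width of $\hat\mC_{\rm A}$ is at most $L\{r_n(\beta)+\rho_n\}$.
\end{theorem}

If $\alpha+2\beta_0\ge5/2$, the width is of order $r_n(\beta)$ precisely for
\[
\beta-\frac12\le\frac{2\alpha+2}{2\alpha+1}\Big(\beta_0-\frac12\Big).
\]
For $\alpha+2\beta_0<5/2$ the exponent of $\rho_n$ takes a different form. The next section shows that this change is unavoidable. Under Assumption \ref{as: 1}, the sample may entirely miss a direction spanned by eigenfunctions with indices of order $\sqrt n$.

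\section{Lower bounds}\label{sec: lower}

The following results apply to all bands whose endpoints are jointly measurable in $t$ and the data, whatever their center. Every distribution used in the proofs has standard normal errors and $\kappa_j=j^{-\alpha}$. The bounds therefore persist under the spacing condition of Section \ref{subsec: comparison}.

\begin{theorem}\label{thm: lower}
(i) Let $\tau_1+\tau_2<1/2$, and let $\mC$ be honest for (\ref{eq: relaxed}) over $\mF(\beta_0)$. For every $\beta\ge\beta_0$ there is $c>0$ such that, for large $n$,
\[
\sup_{F\in\mF(\beta)}\Pr_F\big[\text{mean width of }\mC\ge c\{r_n(\beta)+\rho_n\}\big]\ge c .
\]
(ii) Let $\tau<1/2$ and $\beta>1$, and let $\mC$ be honest for (\ref{eq: simultaneous}) over $\mH_1(\beta)$. There are $c>0$ and $F_0\in\mH_1(\beta)$ with $b=0$ such that, for large $n$,
\begin{gather*}
\Pr_{F_0}(\text{mean width of }\mC\ge cs_n)\ge c,\\
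\sup_{F\in\mH_1(\beta)}\Pr_F(\text{maximum width of }\mC\ge c\bar s_n)\ge c .
\end{gather*}
\end{theorem}

Thus the widths in Theorems \ref{thm: relaxed}, \ref{thm: sup} and \ref{thm: adaptive} are optimal up to constants. The width in Theorem \ref{thm: simultaneous} is optimal up to a logarithmic factor when $\bar\nu=1$. Since the first bound in (ii) holds at $b=0$, simultaneous bands cannot adapt to $\beta$. This parallels \cite{Lo97}.

The last theorem shows that neither Assumption \ref{as: 2} nor the condition $\beta>\beta_\gamma$ can be dropped.

\begin{theorem}\label{thm: impossible}
Let $\mathcal P$ be either
\begin{enumerate}
\item[(a)] the set of members of $\mF(\beta)$ with continuous $X$ and $b$, for any $\beta>1/2$; or
\item[(b)] the class $\mH(\beta)$, for $1/2<\beta\le\beta_\gamma$.
\end{enumerate}
There is $F_0\in\mathcal P$ with the following property. For every $n$, any band that satisfies (\ref{eq: simultaneous}) under all $F\in\mathcal P$ has $\Pr_{F_0}\{u(t)=\infty\}\ge1-\tau$ for every $t\in I$.
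\end{theorem}

\section{Conclusion}\label{sec: conclusion}

For relaxed coverage, we have determined the optimal order of the width for all $\alpha>1$ and $\beta>1/2$, with $\beta$ known or unknown. For simultaneous coverage over $\mH(\beta)$, honest bands of vanishing mean width exist if and only if $\beta>\beta_\gamma$. In both problems the PCA estimator can serve as the center, and no spacing condition is needed.

Two questions about the mean width of simultaneous bands remain open. One is the exact logarithmic factor. The other is the optimal rate when $\nu>1$ and $\beta\le(\alpha+1)/2$. The constants in Theorems \ref{thm: relaxed}, \ref{thm: sup} and \ref{thm: adaptive} depend on the class, and we have not studied their calibration in finite samples.

\appendix

\section{Proofs}

In the proofs of Theorems \ref{thm: relaxed}--\ref{thm: adaptive}, the distribution may vary with $n$ within the class. This gives the asserted uniformity. Without loss of generality, $\Ep(X)=0$. We write $\Pr_*$, $\Ep_*$ and $\Var_*$ for conditioning on $X_1,\dots,X_n$, and ``w.h.p.'' for ``with probability tending to one''.

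Let $\hat Q=\hat Q_m$ be the projection onto the orthogonal complement of $\hat\phi_1,\dots,\hat\phi_m$. Define
\begin{gather*}
z_i=\big(\hat\xi_{i,j}/\sqrt{n\hat\kappa_j}\big)_{j\le m},\qquad S=\sigma^{-1}\sum_iz_i\varepsilon_i,\\
G=\sum_{j\le m}\hat\kappa_j^{-1/2}S_j\hat\phi_j,\qquad V_m=\sum_{j\le m}\hat\kappa_j^{-1}.
\end{gather*}
Then $\sum_iz_i=0$ and $\sum_iz_iz_i^T$ is the identity matrix. Substituting (\ref{eq: model}) into the definition of $\hat b_j$ gives
\begin{equation}
\hat b_j=\langle b,\hat\phi_j\rangle+\frac{\sigma S_j}{\sqrt{n\hat\kappa_j}},\qquad \hat b-b=\frac\sigma{\sqrt n}G-\hat Qb. \label{eq: decomposition}
\end{equation}
Finally, put
\[
\Gamma=(K+\kappa_m)^{-1/2},\qquad \Delta_m=\|\Gamma(\hat K-K)\Gamma\|_{\rm HS},\qquad \mE_m=\{\Delta_m\le1/4\}.
\]

\subsection{Proof of Theorem \ref{thm: relaxed}}

We begin with a lemma that is used in all the upper bounds.

\begin{lemma}\label{lem: basic}
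Let Assumption \ref{as: 1} hold and let $m^2\lesssim n$. Then $\Ep(\Delta_m^2)\lesssim m^2/n$. Moreover:
\begin{enumerate}
\item[(i)] On $\mE_m$, we have $\frac34(K+\kappa_m)\le\hat K+\kappa_m\le\frac54(K+\kappa_m)$, and $\kappa_j/2\le\hat\kappa_j\le3\kappa_j/2$ for $j\le m$.
\item[(ii)] On $\mE_m$, for every $f=\sum_jf_j\phi_j\in L^2(I)$ and with $c_0=(3C_1^2)^{-1/\alpha}$,
\[
\|\hat Qf\|^2\lesssim\sum_{j\ge c_0m}f_j^2+\Delta_m^2\sum_{j\le m}(j/m)^\alpha f_j^2 .
\]
In particular, $\|\hat Qb\|^2\lesssim m^{1-2\beta}+\Delta_m^2/m$.
\item[(iii)] $\Ep(1_{\mE_m}\sum_i|z_i|^4)\lesssim m^2/n$.
\item[(iv)] $1_{\mE_m}|\hat\sigma-\sigma|=O_\Pr(m^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Minkowski's inequality,
\begin{equation}
(\Ep\|\Gamma X\|^4)^{1/2}\lesssim\sum_j\frac{\kappa_j}{\kappa_j+\kappa_m}\lesssim m. \label{eq: dimension}
\end{equation}
We have $\Gamma\hat K\Gamma=n^{-1}\sum_i\Gamma X_i\otimes\Gamma X_i-\Gamma\overline X\otimes\Gamma\overline X$ and $\Ep\|\Gamma\overline X\|^4\le3n^{-2}\Ep\|\Gamma X\|^4$. Hence $\Ep(\Delta_m^2)\lesssim n^{-1}\Ep\|\Gamma X\|^4\lesssim m^2/n$.

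Part (i). The operator $\Gamma(\hat K+\kappa_m)\Gamma$ differs from the identity by $\Gamma(\hat K-K)\Gamma$. This gives the first claim. The min-max principle then gives $|\hat\kappa_j-\kappa_j|\le(\kappa_j+\kappa_m)/4$, which implies the second.

Part (ii). On the range of $\hat Q$ we have $0\le\hat K\le3\kappa_m/2$. By (i),
\[
\|\hat Q\Gamma^{-1}\|_{\rm op}^2=\|\hat Q(K+\kappa_m)\hat Q\|_{\rm op}\le4\kappa_m .
\]
Suppose that $\kappa_j\ge3\kappa_m$, so that $j<m$. Then $\kappa_j-\hat K\ge\kappa_j/2$ on the range of $\hat Q$. Since $(\kappa_j-\hat K)\hat Q\phi_j=\hat Q(K-\hat K)\phi_j$, we obtain
\[
\|\hat Q\phi_j\|\le\frac{4\sqrt{\kappa_m(\kappa_j+\kappa_m)}}{\kappa_j}\|\Gamma(\hat K-K)\Gamma\phi_j\|\lesssim(j/m)^{\alpha/2}\|\Gamma(\hat K-K)\Gamma\phi_j\| .
\]
Multiply by $|f_j|$, sum over these $j$, and apply the Cauchy--Schwarz inequality. All other indices satisfy $j\ge c_0m$, and for that part of $f$ we use $\|\hat Q\|_{\rm op}\le1$. For the last claim, note that $\sum_{j\le m}(j/m)^\alpha j^{-2\beta}\lesssim m^{1-2\beta}$ if $\beta\le1$. If $\beta>1$, the sum is at most its value at $\beta=1$, which is $\lesssim m^{-1}$.

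Part (iii). On $\mE_m$, part (i) gives
\[
n|z_i|^2\le3\langle X_i^c,(\hat K+\kappa_m)^{-1}X_i^c\rangle\le4\|\Gamma X_i^c\|^2 .
\]
The claim follows from (\ref{eq: dimension}).

Part (iv). By (\ref{eq: decomposition}), the $i$th residual is $\varepsilon_i-\overline\varepsilon-\sigma z_i^TS+\langle X_i^c,\hat Qb\rangle$. Therefore
\[
\Big|\hat\sigma-\Big(n^{-1}\sum_i\varepsilon_i^2\Big)^{1/2}\Big|\le|\overline\varepsilon|+\frac{\sigma|S|}{\sqrt n}+\hat\kappa_m^{1/2}\|b\| .
\]
Now use $\Ep_*|S|^2=m$ and $n^{-1}\sum_i\varepsilon_i^2=\sigma^2+O_\Pr(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: relaxed}]
The event $\mE_m$ holds w.h.p., and we work on it. There $V_m\asymp m^{\alpha+1}$ and $\sum_{j\le m}\hat\kappa_j^{-2}\lesssim V_m^2/m$. Chebyshev's inequality gives $\hat c^2/V_m\to1$. Together with Lemma \ref{lem: basic}(iv), this shows that the half-width of the band is $\{1+o_\Pr(1)\}h$, where $h=\sigma\sqrt{V_m/(n\tau_2)}$. This proves the assertion about the width.

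\textbf{Step 1}. We bound the measure of the set where the noise is large. Let $\theta(t)=(\hat\phi_j(t)/\sqrt{V_m\hat\kappa_j})_{j\le m}$, so that $\int_I|\theta(t)|^2dt=1$. With $x=0.8/\sqrt{\tau_2}$, put
\[
T=\lambda(\{t:\sigma|G(t)|/\sqrt n>0.8h\})=\lambda(\{t:|\theta(t)^TS|>x\}).
\]
Define $T'$ in the same way with $N$ in place of $S$.

The Berry--Esseen bound of \cite{Be05} concerns a sum of independent centered vectors in $\R^k$ whose covariance matrix is the identity. It states that the error of the normal approximation over convex sets is at most $Ck^{1/4}$ times the sum of the third moments of the norms of the summands. Apply it to the projection of $S$ on the span of $\theta(s)$ and $\theta(t)$. The squared norms of the projected $z_i$ sum to at most two, so the error is $\lesssim\max_i|z_i|$. This is $o_\Pr(1)$ by Lemma \ref{lem: basic}(iii). Integration over $s$ and $t$ shows that the first two conditional moments of $T$ and $T'$ differ by $o_\Pr(1)$.

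For $y>0$ we have $y^2\Pr(|N_1|>y)\le\sqrt{2/\pi}\,ye^{-y^2/2}<1/2$. Hence
\[
\Ep_*(T')\le\frac1{2x^2}<0.79\tau_2 .
\]
By the inequality of \cite{Ge41}, the correlation between functions of two jointly normal variables is at most the absolute correlation between the variables. The indicator of $\{|\theta(t)^TN|>x\}$ has standard deviation at most $|\theta(t)|/x$. It follows that
\[
\Var_*(T')\le\frac1{x^2}\iint|\theta(s)^T\theta(t)|\,ds\,dt\le\frac{(\sum_{j\le m}\hat\kappa_j^{-2})^{1/2}}{x^2V_m}\to0 .
\]
Consequently $T\le0.8\tau_2$ w.h.p.

\textbf{Step 2}. We add the bias. By Lemma \ref{lem: basic}(ii),
\[
\frac{n\|\hat Qb\|^2}{\sigma^2V_m}\le CL^{-\alpha-2\beta}+O_\Pr(m^{-\alpha}).
\]
For $L$ large enough, this is at most $10^{-3}$ w.h.p. Markov's inequality then gives $\lambda(\{|\hat Qb|>0.1h\})\le0.1\tau_2$. By (\ref{eq: decomposition}), w.h.p.\ $|\hat b-b|\le0.9h$ outside a set of measure at most $0.9\tau_2$.
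\end{proof}

\subsection{Proofs of Theorems \ref{thm: simultaneous} and \ref{thm: sup}}

Assumptions \ref{as: 1} and \ref{as: 2} are in force throughout this subsection. We use the continuous versions $\phi_j=\Ep(\xi_jX)/\kappa_j$.

\begin{lemma}\label{lem: nu}
Condition (\ref{eq: nu}) holds with $\nu=\nu_\gamma$ and a constant depending only on $C_1$ and $C_2$.
\end{lemma}

\begin{proof}
Let $f=\sum_{j\le J}f_j\phi_j$ with $\|f\|=1$. Then $f=\Ep(WX)$, where $W=\sum_{j\le J}f_j\xi_j/\kappa_j$ and $\Ep(W^2)\le1/\kappa_J$. Hence $\|f\|_\gamma\lesssim J^{\alpha/2}$. Averaging over an interval of length $h\le1$ that contains $t$ gives $|f(t)|\le h^{-1/2}+h^\gamma\|f\|_\gamma$. Take $h=J^{-\nu_\gamma}$ and maximize over $f$.
\end{proof}

For a centered real random variable $W$ that is a function of $X$, let $W_i$ be the same function of $X_i$, and put
\[
e_W=\Ep(WX)-\frac1n\sum_iW_iX_i^c .
\]

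\begin{lemma}\label{lem: maximal}
We have $\Ep\|e_W\|_\infty\lesssim n^{-1/4}\{\Ep(W^2)\}^{1/2}$. Also, $\Ep\|(K-\hat K)\phi_j\|_\infty^2\lesssim\kappa_j/n$ for every $j$.
\end{lemma}

\begin{proof}
Let $1\le r\le2$, and let $\varsigma_i$ be independent random signs. Given the data, the process $\sum_i\varsigma_iW_iX_i(t)$ is sub-Gaussian for the metric $(\sum_iW_i^2\|X_i\|_\gamma^2)^{1/2}|s-t|^\gamma$. Symmetrization and Dudley's entropy bound \citep[Sections 2.2 and 2.3]{VW96} give
\[
\Ep\Big\|\sum_i\{W_iX_i-\Ep(WX)\}\Big\|_\infty^r\lesssim\Ep\Big(\sum_iW_i^2\|X_i\|_\gamma^2\Big)^{r/2}\le n\Ep(|W|^r\|X\|_\gamma^r).
\]
For the first claim take $r=4/3$. For the second take $r=2$ and $W=\xi_j$, for which $e_W=(K-\hat K)\phi_j$. In both cases apply H\"older's inequality. The remaining term of $e_W$ is $\overline W\,\overline X$. It obeys the same bounds by the Cauchy--Schwarz inequality, because $\Ep\|\overline X\|_\infty^4\le C_2$, $\Ep(\overline W^2)=\Ep(W^2)/n$ and $\Ep(\overline W^4)\le3\Ep(W^4)/n^2$.
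\end{proof}

The next lemma is the key estimate. Besides $\hat w$, it involves the smaller weight $\hat v>0$ given by
\[
\hat v^2(t)=m+\sum_j\min\{1,\hat\kappa_j/\hat\kappa_m\}^2\hat\phi_j^2(t).
\]

\begin{lemma}\label{lem: bias}
Let (\ref{eq: nu}) hold, and let $\beta>(1+\nu)/2$ and $m^2/n\to0$. Fix $0<\eta<\min\{\beta-1,(\alpha-1)/2\}$. Then w.h.p.
\begin{equation}
\|\hat Qb/\hat v\|_\infty\le Cm^{\nu/2-\beta}+O_\Pr(n^{-1/2}m^{\alpha/2-\eta}). \label{eq: bias1}
\end{equation}
If $\beta>(\alpha+1)/2$, then also
\begin{equation}
\|\hat Qb/\hat w\|_\infty=O_\Pr\big(m^{1/2-\beta}+n^{-1/4}m^{(\alpha+1)/2-\beta}+n^{-1/2}m^{\alpha/2-\eta}\big). \label{eq: bias2}
\end{equation}
\end{lemma}

\begin{proof}
We work on $\mE_m$. For continuous $f$, for $g\in L^2(I)$, and for real numbers $W_i$, we have
\begin{align}
\|\hat Qf/\hat v\|_\infty&\le m^{-1/2}\|f\|_\infty+\|f\|, \label{eq: cs1}\\
\|\hat Q\hat Kg/\hat v\|_\infty&\le\hat\kappa_m\|\hat Qg\|, \label{eq: cs2}\\
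\Big\|\frac1{n\hat w}\sum_iW_i\hat QX_i^c\Big\|_\infty&\le\Big(\frac{\hat\kappa_m}n\sum_iW_i^2\Big)^{1/2}. \label{eq: cs3}
\end{align}
These follow from the Cauchy--Schwarz inequality and, respectively, the identities
\begin{gather*}
\hat Qf=f-\sum_{j\le m}\langle f,\hat\phi_j\rangle\hat\phi_j,\qquad \hat Q\hat Kg=\sum_{j>m}\hat\kappa_j\langle g,\hat\phi_j\rangle\hat\phi_j,\\
\frac1n\sum_i(\hat QX_i^c)^2(t)=\sum_{j>m}\hat\kappa_j\hat\phi_j^2(t).
\end{gather*}
Write $b=b'+b''$ with $b'=\sum_{j\le m}b_j\phi_j$.

Consider $b'$ first. With $g=\sum_{j\le m}(b_j/\kappa_j)\phi_j$, we have $b'=\hat Kg+(K-\hat K)g$. By Lemma \ref{lem: maximal},
\[
\Ep\|(K-\hat K)g\|_\infty\lesssim n^{-1/2}\sum_{j\le m}j^{\alpha/2-\beta}\lesssim n^{-1/2}m^{\alpha/2-\eta}.
\]
By Lemma \ref{lem: basic}(ii) and $\beta>1$,
\[
\hat\kappa_m^2\|\hat Qg\|^2\lesssim m^{-2\alpha}\Big(\sum_{c_0m\le j\le m}j^{2\alpha-2\beta}+\Delta_m^2\sum_{j\le m}j^{2\alpha-2}\Big)\lesssim m^{1-2\beta}+\Delta_m^2/m .
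\]
Here $\Delta_m^2/m=O_\Pr(m/n)$ and $m\le m^{\alpha-2\eta}$. So (\ref{eq: cs1}) and (\ref{eq: cs2}) give
\begin{equation}
\|\hat Qb'/\hat v\|_\infty\le Cm^{1/2-\beta}+O_\Pr(n^{-1/2}m^{\alpha/2-\eta}). \label{eq: low}
\end{equation}

Now consider $b''$. Condition (\ref{eq: nu}) gives $\|\sum_{J<j\le2J}|b_j\phi_j|\|_\infty\lesssim J^{(1+\nu)/2-\beta}$. Summing over $J=2^km$, $k\ge0$, we get $\|b''\|_\infty\lesssim m^{(1+\nu)/2-\beta}$. Also $\|b''\|\lesssim m^{1/2-\beta}$. Thus (\ref{eq: cs1}) and (\ref{eq: low}) yield (\ref{eq: bias1}).

If $\beta>(\alpha+1)/2$, the series $W=\sum_{j>m}b_j\xi_j/\kappa_j$ converges in mean square, and $\Ep(W^2)\lesssim m^{\alpha+1-2\beta}$. Moreover,
\[
b''=\Ep(WX)=\frac1n\sum_iW_iX_i^c+e_W .
\]
By (\ref{eq: cs3}), the first term contributes $O_\Pr(m^{1/2-\beta})$ to $\|\hat Qb''/\hat w\|_\infty$. By (\ref{eq: cs1}) and Lemma \ref{lem: maximal}, the second contributes $O_\Pr(n^{-1/4}m^{(\alpha+1)/2-\beta})$. Together with (\ref{eq: low}), this proves (\ref{eq: bias2}).
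\end{proof}

We also need two known results. The first is Theorem 3.1 of \cite{CCK16}, with its truncated third moments bounded by fourth moments. The second is due to \cite{Na03}; see also Lemma 2.2 of \cite{CCK16}.

\begin{lemma}\label{lem: CCK}
Let $W_1,\dots,W_n$ be independent centered random vectors in $\R^p$, $p\ge2$, with finite fourth moments. Let $W_1',\dots,W_n'$ be independent centered Gaussian vectors with the same covariance matrices. Put $T=\max_k\sum_iW_{ik}$ and $T'=\max_k\sum_iW_{ik}'$. There is a universal constant $C$ such that the following hold.
\begin{enumerate}
\item[(i)] For every $\delta>0$ and every Borel set $A\subset\R$,
\begin{align*}
\Pr(T\in A)\le{}&\Pr\{\mathrm{dist}(T',A)\le C\delta\}+\frac{C\log^2p}{\delta^3}\max_k\sum_i\Ep|W_{ik}|^3\\
&+\frac{C\log^3p}{\delta^4}\sum_i\Ep\big(\max_k|W_{ik}|^4+\max_k|W_{ik}'|^4\big).
\end{align*}
\item[(ii)] If every coordinate of $\sum_iW_i'$ has variance at least $s^2>0$, then $\Pr(|T'-y|\le h)\le Ch\sqrt{\log p}/s$ for all $y\in\R$ and $h>0$.
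\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm: simultaneous}]
We work on $\mE_m$. In this proof, let
\[
\theta(t)=\frac{\big(\sqrt{\hat\kappa_m/\hat\kappa_j}\,\hat\phi_j(t)\big)_{j\le m}}{\hat w(t)},\qquad Z(x)=\sup_{t\in I}|\theta(t)^Tx|,\qquad \delta=\frac1{\log^2n}.
\]
Then $|\theta(t)|\le1$ and $\theta(t)^TS=\sqrt{\hat\kappa_m}G(t)/\hat w(t)$. Since $Z$ is a norm on $\R^m$, the variable $Z(N)$ has a continuous conditional distribution. Hence $\Pr_*\{Z(N)\le\hat q\}=1-\tau$.

\textbf{Step 1}. We discretize the supremum. Let $\Psi(t)$ have coordinates $\min\{1,\hat\kappa_j/\hat\kappa_m\}^{1/2}\hat\phi_j(t)$. The vector $\theta(t)$ is the image of $\Psi(t)/\sqrt{m+|\Psi(t)|^2}$ under a linear contraction. The map $x\mapsto x/\sqrt{m+|x|^2}$ is $1$-Lipschitz. Hence, uniformly in $s$ and $t$,
\begin{align*}
|\theta(s)-\theta(t)|^2&\le\hat\kappa_m^{-1}\sum_j\hat\kappa_j\{\hat\phi_j(s)-\hat\phi_j(t)\}^2\\
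&=\frac1{n\hat\kappa_m}\sum_i\{X_i^c(s)-X_i^c(t)\}^2\le O_\Pr(m^\alpha)|s-t|^{2\gamma}.
\end{align*}
Let $p=\lceil n^{(\alpha+1)/\gamma}\rceil$ and $Z_p(x)=\max_{1\le k\le p}|\theta(k/p)^Tx|$. Then w.h.p.\ $0\le Z(x)-Z_p(x)\le|x|/n$ for all $x$. Since $\Ep_*|S|^2=\Ep_*|N|^2=m$, the discretization errors at $S$ and at $N$ exceed $\delta$ with conditional probability $o_\Pr(1)$. A union bound also gives
\begin{equation}
\Pr_*\{Z(N)>C\sqrt{\log n}\}=o_\Pr(1). \label{eq: union}
\end{equation}

\textbf{Step 2}. We bound $\hat q$ and the width. By the Ky Fan inequality, $\sum_{j>m}\hat\kappa_j\le\sum_{j>m}\langle\hat K\phi_j,\phi_j\rangle$. The right side has expectation at most $\sum_{j>m}\kappa_j\lesssim m^{1-\alpha}$. Integrating (\ref{eq: weight}), we obtain $\|\hat w\|^2=O_\Pr(m)$. By (\ref{eq: union}), $\hat q=O_\Pr(\sqrt{\log n})$, and the bound on the mean width follows.

In the other direction,
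\[
\|\hat w\|^2\sup_t|\theta(t)|^2\ge\int_I\hat w^2(t)|\theta(t)|^2dt=\hat\kappa_mV_m\gtrsim m .
\]
The quantile $\hat q$ is at least $\sup_t|\theta(t)|$ times the $(1-\tau)$-quantile of $|N_1|$. Hence $1/\hat q=O_\Pr(1)$.

\textbf{Step 3}. We replace $S$ by $N$. Apply Lemma \ref{lem: CCK}(i) conditionally to the $2p$ coordinates $\pm\theta(k/p)^Tz_i\varepsilon_i/\sigma$. Up to constants, the two sums of moments are at most $\max_i|z_i|$ and $\sum_i|z_i|^4$. Both are $O_\Pr(n^{-\epsilon/2})$ by Lemma \ref{lem: basic}(iii) and (\ref{eq: m}). Take half-lines for $A$ and use Step 1. Uniformly in $y$, this gives
\begin{equation}
\begin{split}
\Pr_*\{Z(N)\le y-C\delta\}-o_\Pr(1)&\le\Pr_*\{Z(S)\le y\}\\
&\le\Pr_*\{Z(N)\le y+C\delta\}+o_\Pr(1).
\end{split}\label{eq: approximation}
\end{equation}

\textbf{Step 4}. We show that, for every deterministic sequence $0<h_n=o(1/\log n)$,
\begin{equation}
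\Pr_*\{|Z(N)-\hat q|\le h_n\}=o_\Pr(1). \label{eq: anti}
\end{equation}
Let $s=\hat q/(4\sqrt{\log p})$. The conditional probability that $|\theta(k/p)^TN|\ge\hat q/2$ for some $k$ with $|\theta(k/p)|<s$ is at most $2pe^{-2\log p}=2/p$. By Step 2, $h_n+\delta<\hat q/2$ w.h.p. Apply Lemma \ref{lem: CCK}(ii) to the remaining coordinates. Then w.h.p.
\[
\Pr_*\{|Z_p(N)-\hat q|\le h_n+\delta\}\le\frac2p+\frac{C(h_n+\delta)\log p}{\hat q}=o_\Pr(1).
\]
Step 1 now gives (\ref{eq: anti}).

\textbf{Step 5}. We account for the bias and for $\hat\sigma$. Let $B=\sqrt{n\hat\kappa_m}\|\hat Qb/\hat w\|_\infty/\sigma$. If $\beta\le(\alpha+1)/2$, then (\ref{eq: bias1}) gives
\[
B^2=O_\Pr(nm^{\nu-\alpha-2\beta}+m^{-2\eta}).
\]
If $\beta>(\alpha+1)/2$, then (\ref{eq: bias2}) gives
\[
B^2=O_\Pr(nm^{1-\alpha-2\beta}+\sqrt n\,m^{1-2\beta}+m^{-2\eta}).
\]
In the second case, (\ref{eq: m}) implies $\sqrt n\,m^{1-2\beta}\le m^{(\alpha+1)/2-\beta}$ for large $n$. Since $m$ is at least a positive power of $n$, (\ref{eq: m}) gives $B=o_\Pr(1/\log n)$ in both cases. By Lemma \ref{lem: basic}(iv), $\hat q|\hat\sigma/\sigma-1|=o_\Pr(1/\log n)$ as well.

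Choose a deterministic $h_n=o(1/\log n)$ such that $B+\hat q|\hat\sigma/\sigma-1|\le h_n$ w.h.p. When this inequality holds, (\ref{eq: decomposition}) shows that
\[
Z(S)\le\hat q-h_n\ \Longrightarrow\ b(t)\in\hat\mC_{\rm S}(t)\text{ for all }t\ \Longrightarrow\ Z(S)\le\hat q+h_n .
\]
The quantile $\hat q$ depends only on the predictors. Hence (\ref{eq: approximation}) and (\ref{eq: anti}) show that both outer events have conditional probability $1-\tau+o_\Pr(1)$. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sup}]
Here $m^{\alpha+1}/n\to0$, and $m\le n^{1/2-\epsilon}$ for some $\epsilon>0$ and all large $n$. We first show that $\|\hat v\|_\infty\lesssim\sqrt m$ w.h.p. On $\mE_m$ we have $\min\{1,\hat\kappa_j/\hat\kappa_m\}\le3\hat\kappa_j/(\hat\kappa_j+\kappa_m)$. Hence
\[
\hat v^2(t)\le m+9\sup\big\{(\hat Kh)^2(t):h=(\hat K+\kappa_m)^{-1}f,\ \|f\|\le1\big\}.
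\]
Every such $h$ satisfies $\|\hat Kh\|\le1$ and $\|h\|\le1/\kappa_m$. By Lemma \ref{lem: basic}(i), it also satisfies $\|\Gamma^{-1}h\|^2\le4/(3\kappa_m)$. Lemma \ref{lem: maximal} and (\ref{eq: dimension}) now give, uniformly in $h$,
\[
\|(K-\hat K)h\|_\infty^2\le\|\Gamma^{-1}h\|^2\sum_j\frac{\|(K-\hat K)\phi_j\|_\infty^2}{\kappa_j+\kappa_m}=O_\Pr(m^{\alpha+1}/n).
\]
So w.h.p.\ $\|(K-\hat K)h\|_\infty\le1$ and $\|Kh\|\le2$ for all such $h$. Apply (\ref{eq: nu}) with $\nu=1$ to the first $m$ terms of the expansion of $Kh$, and then to each subsequent dyadic block. This gives
\[
\|Kh\|_\infty\lesssim\sqrt m\,\|Kh\|+\sum_{k\ge0}(2^km)^{1/2-\alpha}\|h\|\lesssim\sqrt m,
\]
which proves the bound on $\hat v$.

Steps 1 and 3 of the preceding proof use only the first condition in (\ref{eq: m}). They remain valid with $\hat v$ in place of $\hat w$, if the exponent $1/2$ in the definition of $\Psi$ is replaced by $1$. Thus $\sqrt{\hat\kappa_m}\|G/\hat v\|_\infty\lesssim\sqrt{\log n}$ w.h.p. Combining this with (\ref{eq: decomposition}) and (\ref{eq: bias1}), we find that w.h.p.
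\[
\|\hat b-b\|_\infty\lesssim\sqrt m\,\big\{\sqrt{m^\alpha(\log n)/n}+m^{1/2-\beta}\big\}\lesssim\bar s_n. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm: adaptive}}

Since $d\ge2$, Lemma \ref{lem: basic} allows us to choose $c$ so that $\Pr(\mE_M^c)\le\epsilon/3$ for large $n$. From now on, constants may depend on $c$. We work on $\mE_M$ and define $S$ with cut-off level $M$. For $m\le M$, put
\begin{gather*}
B_m^2=\sum_{m<j\le M}\langle b,\hat\phi_j\rangle^2,\qquad R(m)=\frac{\sigma^2V_m}n+B_m^2,\\
T_m=\frac{\sigma^2}n\sum_{j\le m}\frac{S_j^2-1}{\hat\kappa_j},\qquad U_m=\sum_{m<j\le M}\frac{\sigma\langle b,\hat\phi_j\rangle S_j}{\sqrt{n\hat\kappa_j}}.
\end{gather*}
By (\ref{eq: decomposition}),
\begin{align*}
\|\hat b(\cdot\,;m)-b\|^2&=R(m)+T_m+\|\hat Q_Mb\|^2,\\
\hat R(m)&=R(m)+2U_m+T_M-T_m+(\hat\sigma^2-\sigma^2)(2V_m-V_M)/n .
\end{align*}
Define
\[
D=\|\hat Q_Mb\|^2+\frac{|\hat\sigma^2-\sigma^2|V_M}n+|T_M|+\sum_m\Big(|T_m|+\frac{2U_m^2}{B_m^2}\Big),
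\]
where the sum is over the candidate cut-off levels and $0/0=0$. Since $2|U_m|\le B_m^2/2+2U_m^2/B_m^2$, every candidate $m$ satisfies
\begin{equation}
\|\hat b(\cdot\,;m)-b\|^2\le R(m)+D,\qquad |\hat R(m)-R(m)|\le R(m)/2+D. \label{eq: risk}
\end{equation}

We next bound $D$. Conditionally, $T_m$ is a centered quadratic form in the errors, and its matrix has nonzero eigenvalues $1/(n\hat\kappa_j)$, $j\le m$. Its variance is at most a constant times the sum of their squares, so $\Ep_*|T_m|\lesssim m^{\alpha+1/2}/n$. Also $\Ep_*(U_m^2)\lesssim B_m^2M^\alpha/n$. Summing over the dyadic values of $m$ and using Lemma \ref{lem: basic}(ii) and (iv), we get
\[
1_{\mE_M}D=O_\Pr(M^{\alpha+1/2}/n+M^{1-2\beta_0})=O_\Pr(\rho_n^2)
\]
uniformly over $\mF(\beta_0)$. The last equality uses $d\ge\alpha+2\beta_0-1/2$. Choose $A$ so that $\Pr(\mE_M\cap\{3D>A\rho_n^2\})\le\epsilon/3$ on $\mF(\beta_0)$ for large $n$.

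On $\mE_M\cap\{3D\le A\rho_n^2\}$, (\ref{eq: risk}) gives
\[
\|\hat b(\cdot\,;\hat m)-b\|^2\le2\hat R(\hat m)+A\rho_n^2 .
\]
By Markov's inequality, the uncovered set then has measure at most $\tau_2$.

Finally, let $F\in\mF(\beta)\subset\mF(\beta_0)$. Since $\alpha+2\beta>d$, for large $n$ there is a candidate $m_*\asymp n^{1/(\alpha+2\beta)}$. By Lemma \ref{lem: basic}, w.h.p.
\[
R(m_*)\le\sigma^2V_{m_*}/n+\|\hat Q_{m_*}b\|^2\lesssim r_n^2(\beta).
\]
The bound on the width follows from $\hat R(\hat m)\le\hat R(m_*)\le3R(m_*)/2+D$. \qed

\subsection{Proofs of Theorems \ref{thm: lower} and \ref{thm: impossible}}

All distributions in this subsection have intercept zero, standard normal errors, and
\[
X=\sum_jj^{-\alpha/2}\zeta_j\phi_j ,
\]
where the $\zeta_j$ are centered and uncorrelated with unit variance. Unless stated otherwise, the $\zeta_j$ are independent standard normal. For a fixed distribution of $X$, let $\Pr_b$ be the law of the sample under slope $b$. The Kullback--Leibler divergence between $\Pr_b$ and $\Pr_{b'}$ is $n\langle K(b-b'),b-b'\rangle/2$. We use the standard inequalities between divergences, and Fano's inequality \citep[Chapter 2]{Ts09}. We begin with three preliminaries.

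\emph{Reduction to testing.} If $\Pr$ and $\Pr'$ are laws of the sample and $E$, $E'$ are events, then
\begin{equation}
\Pr(E\cap E')\ge\Pr(E)+\Pr'(E')-1-\TV(\Pr,\Pr'), \label{eq: testing}
\end{equation}
where $\TV$ is the total variation distance. Also, for $h,c>0$,
\begin{equation}
\int_I\Pr\{u(t)-\ell(t)\ge h\}\,dt\ge2c\ \Longrightarrow\ \Pr(\text{mean width}\ge ch)\ge c. \label{eq: mean}
\end{equation}
Indeed, a random variable in $[0,1]$ with mean at least $2c$ is at least $c$ with probability at least $c$.

\emph{Rarely observed directions.} Let $\mB\subset[J,2J]$ be a set of $J$ integers, and let $J^{-2}\le p\le1$. Take independent standard normal variables $N_j$, $j\in\mB$, with average $\overline N$. Independently, let $\vartheta=\pm p^{-1/2}$ with probability $p/2$ each, and $\vartheta=0$ otherwise. Put
\begin{equation}
\zeta_j=N_j-\overline N+\vartheta/\sqrt J\quad(j\in\mB),\qquad \psi=\sum_{j\in\mB}j^{\alpha/2}\phi_j. \label{eq: rare}
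\end{equation}
These $\zeta_j$ are uncorrelated with unit variance, and $\Ep(\zeta_j^4)\le3+6/J+1/(pJ^2)\le10$. Nevertheless, $\langle X,\psi\rangle=\sqrt J\vartheta$ vanishes with probability $1-p$.

\emph{Trigonometric polynomials.} Let $f$ be a trigonometric polynomial of degree at most $D$, where $D\ge1$. Bernstein's inequality $\|f'\|_\infty\le2\pi D\|f\|_\infty$ gives
\begin{equation}
\|f\|_\gamma\lesssim D^\gamma\|f\|_\infty\lesssim D^{\gamma+1/2}\|f\|. \label{eq: Bernstein}
\end{equation}
It also shows that $\|f\|_\infty$ is at most twice the maximum of $|f|$ over a grid of $O(D)$ points. Let $g_l$ be a centered Gaussian trigonometric polynomial of degree at most $2^{l+1}$ whose covariance operator has norm at most $2^{-l\alpha}$. Its pointwise variance is $\lesssim2^{l(1-\alpha)}$, and therefore
\begin{equation}
(\Ep\|g_l\|_\gamma^4)^{1/4}\lesssim\sqrt{l+1}\,2^{l(\gamma+1/2-\alpha/2)}. \label{eq: Gaussian}
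\end{equation}
The right side is summable in $l$.

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Part (i). Let $\delta=1-2(\tau_1+\tau_2)>0$. By honesty, uniformly over $\mF(\beta_0)$,
\begin{equation}
\int_I\Pr_F\{b(t)\in\mC(t)\}\,dt\ge(1+\delta)/2-o(1). \label{eq: average}
\end{equation}
Let $\{\phi_j\}$ be the Haar basis, let $J$ be a power of two, and let $\mB=\{J+1,\dots,2J\}$. Up to null sets, the supports of the $\phi_j$, $j\in\mB$, partition $I$, and $|\phi_j|=\sqrt J$ on its support. We give three constructions. In each, $A$ is a large constant, and $J\approx x$ means $x\le J<2x$.

\textbf{Step 1}. Let $J\approx An^{1/(\alpha+2\beta)}$. For $\varsigma\in\{-1,1\}^{\mB}$, put $b_\varsigma=(2J)^{-\beta}\sum_{j\in\mB}\varsigma_j\phi_j$. Then $|b_\varsigma|=h:=(2J)^{-\beta}\sqrt J$ almost everywhere. Let $\overline\Pr$ be the uniform mixture of the $\Pr_{b_\varsigma}$. Let $\Pr_t^\pm$ be the uniform mixture over those $\varsigma$ with $b_\varsigma(t)=\pm h$, so that $\overline\Pr=(\Pr_t^++\Pr_t^-)/2$.

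Changing one sign gives Kullback--Leibler divergence at most $2nJ^{-\alpha-2\beta}$. Hence $\TV(\Pr_t^+,\Pr_t^-)\le\delta/2$ for $A$ large. By (\ref{eq: testing}),
\[
\overline\Pr\{u(t)-\ell(t)\ge2h\}\ge\Pr_t^+\{h\in\mC(t)\}+\Pr_t^-\{-h\in\mC(t)\}-1-\delta/2 .
\]
By (\ref{eq: average}), the integral of the right side is at least $\delta/2-o(1)$. By (\ref{eq: mean}), for some $\varsigma$ the mean width is at least a constant times $h\asymp r_n(\beta)$, with $\Pr_{b_\varsigma}$-probability bounded away from zero.

\textbf{Step 2}. This step uses the usual mixture argument for confidence balls \citep[cf.][]{Ba04,RV06}. Define $b_\varsigma$, $h$ and $\overline\Pr$ as above, but with $\beta_0$ in place of $\beta$ and with $J\approx An^{1/(\alpha+2\beta_0-1/2)}$. Let $\Xi$ be the $n\times J$ matrix with entries $\langle X_i,\phi_j\rangle$, $j\in\mB$, and let $H=(2J)^{-2\beta_0}\Xi^T\Xi$.

Since $J\le n$ for large $n$, an $n\times J$ standard Gaussian matrix has operator norm at most $3\sqrt n$ w.h.p. Hence $\|H\|_{\rm op}\le9nJ^{-\alpha-2\beta_0}$ w.h.p. Given the predictors, one plus the $\chi^2$ divergence of $\overline\Pr$ from $\Pr_0$ equals
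\[
4^{-J}\sum_{\varsigma,\varsigma'}\exp(\varsigma^TH\varsigma')\le2^{-J}\sum_\varsigma\exp(|H\varsigma|^2/2)\le\exp(J\|H\|_{\rm op}^2/2).
\]
So $\TV(\overline\Pr,\Pr_0)\le\delta/2$ for $A$ and $n$ large. Apply (\ref{eq: testing}) to the event $\{0\in\mC(t)\}$ under $\Pr_0$ and the event $\{\mC(t)\cap\{-h,h\}\ne\emptyset\}$ under $\overline\Pr$. Then (\ref{eq: average}) and (\ref{eq: mean}) give a lower bound of order $h\asymp n^{-(\beta_0-1/2)/(\alpha+2\beta_0-1/2)}$ under $\Pr_0$.

\textbf{Step 3}. Let $J\approx A\sqrt n$, and use the scores (\ref{eq: rare}) on $\mB$ with $p=J^{-2}$. The slope $b=(2J)^{-\beta_0-\alpha/2}\psi$ satisfies $|b_j|\le j^{-\beta_0}$, and $|b|\gtrsim J^{1/2-\beta_0}$ almost everywhere. The samples under $b$ and under $0$ can be coupled to coincide when $\vartheta=0$ for all $n$ observations. Thus $\TV(\Pr_b,\Pr_0)\le np\le\delta/2$ for $A$ large. Apply (\ref{eq: testing}) to $\{0\in\mC(t)\}$ and $\{b(t)\in\mC(t)\}$. As before, this gives a lower bound of order $n^{-(\beta_0-1/2)/2}$ under $\Pr_0$.

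The distributions with $b=0$ belong to $\mF(\beta)$, and $\rho_n$ is the larger of the rates in Steps 2 and 3. This proves Part (i).

Part (ii). Take $\phi_1=1$, $\phi_{2j}(t)=\sqrt2\cos(2\pi jt)$ and $\phi_{2j+1}(t)=\sqrt2\sin(2\pi jt)$. Then (\ref{eq: nu}) holds with $\nu=1$, and Assumption \ref{as: 2} holds by (\ref{eq: Gaussian}). For $s\in I$, put
\[
b^{(s)}(t)=(5J)^{-\beta}\sum_{J<j\le2J}\cos\{2\pi j(t-s)\}.
\]
These slopes satisfy Assumption \ref{as: 1}(iii), and $b^{(s)}(s)=h:=5^{-\beta}J^{1-\beta}$. The Kullback--Leibler divergence of $\Pr_{b^{(s)}}$ from $\Pr_0$ is at most $nJ^{1-\alpha-2\beta}$.

First let $J=\lceil An^{1/(\alpha+2\beta-1)}\rceil$ with $A$ large. By (\ref{eq: testing}),
\[
\Pr_0\{u(s)-\ell(s)\ge h\}\ge(1-2\tau)/2
\]
for all $s$ and large $n$. The first claim follows from (\ref{eq: mean}).

Next let $J=\lceil A(n/\log n)^{1/(\alpha+2\beta-1)}\rceil$. For $k,l\in\{1,\dots,J\}$ we have $b^{(k/J)}(l/J)=h1\{k=l\}$. A band of maximum width less than $h$ therefore contains at most one of the $J$ functions $b^{(k/J)}$. For $A$ and $n$ large, Fano's inequality shows that any rule identifies $k$ with average probability at most
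\[
\frac{nJ^{1-\alpha-2\beta}+\log2}{\log J}\le\frac14 .
\]
Hence, for some $k$, the maximum width is at least $h\asymp\bar s_n$ with probability at least $3/4-\tau-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: impossible}]
The classes decrease with $\beta$, so in case (b) we may assume that $\beta=\beta_\gamma$.

\textbf{Step 1}. We construct $F_0$. For each $l\ge0$, independently, use the scores (\ref{eq: rare}) on $\mB_l=\{2^l,\dots,2^{l+1}-1\}$ with $p=(l+1)^{-2}\ge4^{-l}$. Denote the corresponding objects by $\vartheta_l$ and $\psi_l$.

Let $\omega_0=1$ and $\omega_l(t)=\sqrt2\cos(2\pi lt)$ for $l\ge1$. Divide the sequence $\sqrt2\sin(2\pi rt)$, $r\ge1$, into consecutive groups of sizes $2^l-1$, $l\ge0$. In the span of $\omega_l$ and the $l$th group, choose an orthonormal basis $\{\phi_j:j\in\mB_l\}$ such that $\psi_l$ is a positive multiple of $\omega_l$. Together these bases form an orthonormal basis of $L^2(I)$, and
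\[
X=\sum_{l\ge0}(g_l+\vartheta_lf_l),\qquad f_l=2^{-l/2}\sum_{j\in\mB_l}j^{-\alpha/2}\phi_j .
\]
Here $g_l$ is Gaussian and orthogonal to $\psi_l$. It is therefore a sine polynomial, and it satisfies (\ref{eq: Gaussian}). The polynomial $f_l$ has degree at most $2^{l+1}$ and norm at most $2^{-l\alpha/2}$. By (\ref{eq: Bernstein}), $\|f_l\|_\gamma\lesssim1/(l+1)$. Since $|\vartheta_l|\in\{0,l+1\}$, we obtain
\begin{equation}
\|X\|_\gamma\lesssim\sum_l\|g_l\|_\gamma+\#\{l:\vartheta_l\ne0\}. \label{eq: Holder}
\end{equation}
The last term is a sum of independent indicators with summable means, so it has a finite fourth moment. Hence Assumption \ref{as: 2} holds. Let $F_0$ be the distribution with this predictor and slope zero.

\textbf{Step 2}. We construct the alternatives. Fix $t\in I$, and put
\[
D_l=\big\lceil2^{l(2\beta-1)}(l+1)^{-2/(1+2\gamma)}\big\rceil .
\]
For large $l$, let $h_l$ be the function $\sum_{D_{l-1}<r\le D_l}\omega_r(t)\omega_r$ normalized in $L^2(I)$. The average $D^{-1}\sum_{r\le D}\omega_r^2(t)$ tends to $1$ or $2$ as $D\to\infty$, and $D_l/D_{l-1}\to2^{2\beta-1}>1$. So for large $l$ the $h_l$ are well defined and orthonormal, with $h_l(t)\gtrsim D_l^{1/2}$.

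For large $k$, choose an orthogonal operator $U$ on $L^2(I)$ such that $U\omega_l=h_l$ for $k\le l\le2k$, and such that $U$ is the identity on the orthogonal complement of $\omega_k,\dots,\omega_{D_{2k}}$. Let
\[
b=\sum_{l=k}^{2k}2^{-(l+1)(\beta+\alpha/2)}\psi_l ,
\]
so that $|b_j|\le j^{-\beta}$. Let $F_k$ be the distribution with predictor $UX$ and slope $Ub$. Its eigenfunctions are the $U\phi_j$, and its scores are those of $X$. Hence $F_k\in\mF(\beta)$. Both $UX-X$ and $Ub$ are trigonometric polynomials, so $F_k\in\mathcal P$ in case (a).

In case (b) we have $2\beta-1=\nu_\gamma$, and therefore $D_l^{\gamma+1/2}\lesssim2^{l\alpha/2}/(l+1)$. For every $l$, we have $Ug_l=g_l$, and the degree of $Uf_l$ is at most $\max\{2^{l+1},D_l\}$. By (\ref{eq: Bernstein}), $\|Uf_l\|_\gamma\lesssim1/(l+1)$. Thus (\ref{eq: Holder}) holds for $UX$, with a constant depending only on $(\alpha,\gamma)$. So $F_k\in\mathcal P$ in this case too.

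\textbf{Step 3}. We compare $F_k$ with $F_0$. Since $\|\psi_l\|\ge2^{l(\alpha+1)/2}$,
\[
(Ub)(t)\gtrsim\sum_{l=k}^{2k}2^{l(1/2-\beta)}D_l^{1/2}\ge\sum_{l=k}^{2k}(l+1)^{-1/(1+2\gamma)}\to\infty\quad\text{as }k\to\infty .
\]
If $\vartheta_l=0$ for all $l\ge k$, then $X$ is orthogonal to every $\omega_l$ with $l\ge k$. In that case $UX=X$ and $\langle UX,Ub\rangle=0$. The laws of the sample under $F_k$ and $F_0$ are therefore within total variation distance $n\sum_{l\ge k}(l+1)^{-2}\le n/k$. Coverage under $F_k$ now implies
\[
\Pr_{F_0}\{u(t)\ge(Ub)(t)\}\ge1-\tau-n/k .
\]
Letting $k\to\infty$ with $n$ fixed completes the proof.
\end{proof}

\end{document}
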